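# One eigenvector is enough: the bundle-size threshold for linear convergence of spectral bundle methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral bundle method for semidefinite programming keeps $r_p$ past directions and computes $r_c$ new eigenvectors per iteration. Let $\sigma$ be the largest nullity of an optimal matrix. Linear convergence was known under strict complementarity when $r_c\ge\sigma$ and the proximal parameter is large. We prove it whenever $\max\{r_p,r_c\}\ge\sigma$, for all proximal and descent parameters, provided ties in the bundle update are broken by Ritz values. In particular, one eigenvector per iteration suffices. Without strict complementarity, the same condition improves the complexity from $O(\varepsilon^{-3})$ to $O(\varepsilon^{-1})$. The threshold is exact: below it, strictly complementary problems can require $\Omega(\varepsilon^{-1})$ iterations.

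## 1. Setting and previous results

Eigenvalues are listed in increasing order, and $\nu(A)=\max\{0,-\lambda_1(A)\}$. We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Frobenius norm. If $P$ is an orthonormal basis of a subspace and $P^\top APq=\theta q$, then $\theta$ is a *Ritz value* and $Pq$ a *Ritz vector* of $A$ in that subspace.

### The problem

Let $\mathcal Y$ be a finite-dimensional Euclidean affine space. Let $\ell:\mathcal Y\to\mathbb R$ and $M:\mathcal Y\to\mathbb S^n$ be affine, and fix $B>0$ with $\|M(y)-M(y')\|\le B|y-y'|$. Consider
$$F^\star=\min\{\ell(y):M(y)\succeq0\}.$$
This covers both standard forms:

- **Primal:** $\mathcal Y=\{X:\mathcal AX=b\}$, $\ell(X)=\langle C,X\rangle$, $M(X)=X$.
- **Dual:** $\mathcal Y=\mathbb R^m$, $\ell(y)=-b^\top y$, $M(y)=C-\mathcal A^*y$.

A *multiplier* is a matrix $W\succeq0$ with $\ell(y)-\langle W,M(y)\rangle=F^\star$ for all $y\in\mathcal Y$. Under strong duality, multipliers are the optimal matrices of the opposite SDP.

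**Standing assumption.** The solution set $Y^\star$ is nonempty and compact, and $\rho>\operatorname{tr}W^\star$ for some multiplier $W^\star$.

This follows from the assumptions of [1,2]. The penalty function $F=\ell+\rho\,\nu(M)$ satisfies
$$F(y)-F^\star=\langle W^\star,M(y)\rangle+\rho\nu(M(y))\ge(\rho-\operatorname{tr}W^\star)\,\nu(M(y)).\tag{1}$$
Hence $\operatorname{argmin}F=Y^\star$, and by convexity all sublevel sets of $F$ are compact. Put
$$\sigma=\max_{y\in Y^\star}\dim\ker M(y).$$
*Strict complementarity* (SC) means that some solution $\hat y$ and some multiplier $\hat W$ satisfy $\operatorname{rank}M(\hat y)+\operatorname{rank}\hat W=n$.

### The algorithm

Fix $\alpha>0$, $\beta\in(0,1)$, $r_p\ge0$ and $r_c\ge1$, and put
$$k=\max\{r_p,r_c\}.$$
We assume $k<n$, since otherwise the model below is exact. The state consists of a center $\omega_t\in\mathcal Y$, a matrix $\bar W_t\succeq0$ of trace one, and a subspace $\mathcal P_t$ with orthonormal basis $P_t$ and $k\le\dim\mathcal P_t\le r_p+r_c$. The initial state is arbitrary. Define
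$$\mathcal W_t=\{\gamma\bar W_t+P_tSP_t^\top:\gamma\ge0,\ S\succeq0,\ \gamma+\operatorname{tr}S\le\rho\},\qquad F_t(y)=\max_{W\in\mathcal W_t}\{\ell(y)-\langle W,M(y)\rangle\}.$$

1. Compute a saddle point $(z_t,W_t)$ of $\ell(y)-\langle W,M(y)\rangle+\frac\alpha2|y-\omega_t|^2$ on $\mathcal Y\times\mathcal W_t$, with $W_t=\gamma_t\bar W_t+P_tS_tP_t^\top$.
2. If $F(\omega_t)-F(z_t)\ge\beta(F(\omega_t)-F_t(z_t))$, set $\omega_{t+1}=z_t$ (a *descent step*). Otherwise set $\omega_{t+1}=\omega_t$ (a *null step*).
3. Let $(Q,\Sigma)$ be the top $r_p$ eigenpairs of $S_t$, and put $\mathcal U_t=\operatorname{range}(P_tQ)$. Let $\mathcal P_{t+1}$ be spanned by $\mathcal U_t$ and $r_c$ lowest eigenvectors of $M(z_t)$. Let $\bar W_{t+1}$ be $W_t-P_tQ\Sigma Q^\top P_t^\top$, scaled to trace one. If that matrix is zero, keep $\bar W_t$.

This is the primal method of Liao, Ding and Zheng [1] and the dual method of Ding and Grimmer [2]. The choice $r_c=1$ goes back to Helmberg and Rendl [3].

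When $\operatorname{rank}S_t<r_p$, step 3 does not say which null vectors of $S_t$ to keep. The matrix $S_t$ minimizes $\langle S,\Theta_t\rangle$, where $\Theta_t=P_t^\top M(z_t)P_t$, among positive semidefinite matrices of the same trace. So its range lies in the lowest eigenspace of $\Theta_t$. There is therefore a common orthonormal eigenbasis along which the eigenvalues of $S_t$ are nonincreasing and those of $\Theta_t$ are nondecreasing.

**Tie rule.** We always take $Q$ to be the first $r_p$ vectors of such a basis. Thus $\mathcal U_t$ is spanned by $r_p$ lowest Ritz vectors of $M(z_t)$ in $\mathcal P_t$.

This choice is allowed in [1,2] and needs no additional large eigenvalue computation. Section 6 shows that some tie rule is necessary.

### Best previous results

For $\rho$ larger than twice the trace of every multiplier, [1, Theorems 4.1–4.2] and [2, Theorems 3.1–3.2] give the following iteration bounds:

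- $O(\varepsilon^{-3})$ in general;
- $O(\varepsilon^{-1})$ under SC;
- $O(\log(1/\varepsilon))$ under SC, if $r_c\ge\sigma$, $\beta\le1/2$, and $\alpha$ exceeds a threshold that depends on the unknown solutions.

The first two bounds come from general bundle theory [4,5].

Later work includes the following. The linear rate of Liao and Zheng [6] assumes a quadratically accurate model, which [1,2] obtain from $r_c\ge\sigma$. For Lipschitz objectives, their analysis [7] gives $O(\varepsilon^{-3})$ for fixed $\alpha$, and $O(\varepsilon^{-2})$ for $\alpha\propto\varepsilon$ or a modified descent test. Lin and Zhang [8] obtain linear convergence from past cuts when the objective has finitely many smooth pieces. This generally fails at a multiple eigenvalue: on traceless $2\times2$ matrices, $\nu$ is a multiple of the Euclidean norm.

For the related problem of smooth minimization over the spectrahedron, Garber gives linearly convergent methods that use only extreme eigenvectors. They assume quadratic growth, together with SC [9] or equal rank of all solutions [10]. I could not consult the very recent preprint [11] and make no comparison with it.

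## 2. New results

Define
$$h_t=F(\omega_t)-F^\star,\qquad \Delta_t=F(\omega_t)-F_t(z_t)-\tfrac\alpha2|z_t-\omega_t|^2,\qquad V_t=\Delta_t+\tfrac3\beta h_t.$$
Section 3 shows that $V_t$ is nonincreasing. It also shows that all the primal-dual $\varepsilon$-accuracy conditions of [1,2] hold once $V_t$ is below a constant multiple of $\varepsilon$. Let $N(\varepsilon)$ be the number of indices $t\ge0$ with $V_t>\varepsilon$.

**Theorem 1.** Suppose $\max\{r_p,r_c\}\ge\sigma$. For every $\alpha>0$ and $\beta\in(0,1)$:

**(a)** $N(\varepsilon)=O(1/\varepsilon)$.

**(b)** $N(\varepsilon)=O(\log(1/\varepsilon))$ if, for some $\mu>0$,
$$F(y)-F^\star\ge\mu\operatorname{dist}(y,Y^\star)^2\quad\text{whenever }F(y)\le F(\omega_0).\tag{QG}$$
In particular this holds under SC.

Both bounds are uniform over initial states with bounded $F(\omega_0)$.

We prove the following quantitative form. Put
$$\delta=\tfrac12\min_{Y^\star}\lambda_{k+1}(M)>0,\qquad \Gamma=\max_{Y^\star}\|M\|,\qquad L=\frac{\rho B^2}{\delta},\qquad \kappa=\begin{cases}1,&r_c=k,\\k^2r_c,&r_c<k.\end{cases}$$
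Let $R>0$ bound $\operatorname{dist}(\cdot,Y^\star)$ on $\{F\le F(\omega_0)\}$, and set
$$\varphi(v)=\min\Big\{\frac{\beta v}8,\frac{\beta^2v^2}{32\alpha R^2}\Big\}\ \text{ in (a)},\qquad \varphi(v)=\frac{\beta v}{8}\min\Big\{1,\frac\mu\alpha\Big\}\ \text{ in (b)}.$$
There are constants $v_0>0$ and $T_0$ such that, for $0<\varepsilon\le v_0$,
$$N(\varepsilon)\le T_0+2+\Big(2+\frac{738\,\kappa L}{(1-\beta)\alpha}\Big)\int_\varepsilon^{v_0}\frac{dv}{\varphi(v)}+k\log\frac{164\,\rho\,\Gamma}{(1-\beta)\varphi(\varepsilon)}.\tag{2}$$

**Theorem 2.** For any $r_p,r_c$ and any integer $\sigma>\max\{r_p,r_c\}$, there is a primal SDP with this value of $\sigma$ that satisfies both Slater conditions and SC, and has a unique multiplier, of rank 2 and trace 2. For every $\alpha>0$, $\beta\in(0,1)$ and $\rho>2$:

**(a)** For every small $\varepsilon>0$, some run has $h_t=2\varepsilon$ throughout its first $\Omega(1/\varepsilon)$ iterations.

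**(b)** Some run has dual infeasibility $\Omega(1/t)$ for all $t\ge1$.

The comparison with [1,2] is as follows.

| Regime | Previous bound | This paper |
|---|---|---|
| $k\ge\sigma$, no SC | $O(\varepsilon^{-3})$ | $O(\varepsilon^{-1})$ |
| SC, $r_c<\sigma\le r_p$ | $O(\varepsilon^{-1})$ | $O(\log(1/\varepsilon))$ |
| SC, $r_c\ge\sigma$ | linear for large $\alpha$ and $\beta\le1/2$ | linear for all $\alpha,\beta$ |
| SC, $k<\sigma$ | $O(\varepsilon^{-1})$ | matching worst-case lower bound |

Ding and Grimmer [2, §1.1] observed numerically that, under SC, it is enough for $r_c$ to reach the rank of the multiplier, even without uniqueness. Theorem 2 shows that this fails in the worst case. Corollary 10 gives a condition under which it holds.

The constants in (2) are not optimized, and $T_0$ can be large. The runs in Theorem 2 start from specially chosen bundles.

**Idea of the proof.** When $r_c<\sigma$, the model need not be quadratically accurate at a given iteration. We prove an amortized substitute. A determinant measures how well $\mathcal U_t$ captures the low eigenspace, and a null step that makes little progress must shrink this determinant by a constant factor.

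Keeping low Ritz vectors is the thick restart of eigensolvers [12], and Ritz values are used for bundle management in [13]. Log-determinant potentials are familiar from quasi-Newton analysis [14].

## 3. A Lyapunov function

This section does not use $k\ge\sigma$. The individual bundle estimates are standard [4,5]. Write
$$D_t=F(\omega_t)-F_t(z_t),\quad E_t=F(z_t)-F_t(z_t),\quad g_t=\alpha(\omega_t-z_t),\quad \pi_t=V_t-V_{t+1}.$$
The saddle-point conditions give
$$\ell_t(y):=\ell(y)-\langle W_t,M(y)\rangle=F_t(z_t)+\langle g_t,y-z_t\rangle.$$
The set $\mathcal W_{t+1}$ contains $W_t$, $0$, and $\rho vv^\top$ for a lowest unit eigenvector $v$ of $M(z_t)$. Hence
$$\ell_t\le F_{t+1}\le F,\qquad F_{t+1}(z_t)=F(z_t).$$
Also,
$$\Delta_t=F(\omega_t)-\ell_t(\omega_t)+\tfrac\alpha2|z_t-\omega_t|^2,\quad\text{so}\quad \tfrac\alpha2|z_t-\omega_t|^2\le\tfrac12D_t\le\Delta_t\le D_t.\tag{3}$$

Since $F(\omega_t)-\ell_t(\omega_t)=\rho\nu(M(\omega_t))+\langle W_t,M(\omega_t)\rangle$ lies in $[0,\Delta_t]$, (1) and (3) give
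$$|g_t|^2\le2\alpha V_t,\qquad \nu(M(\omega_t))\le\frac{V_t}{\rho-\operatorname{tr}W^\star},\qquad |\langle W_t,M(\omega_t)\rangle|\le\frac{\rho V_t}{\rho-\operatorname{tr}W^\star}.$$
In the primal form, $g_t=C-W_t-\mathcal A^*y_t$, where $y_t$ is the multiplier of the affine constraint in step 1. In the dual form, $g_t=\mathcal AW_t-b$. In both forms the duality gap is $\langle W_t,M(\omega_t)\rangle+\langle g_t,\omega_t\rangle$, which is $O(\sqrt{V_t})$ in absolute value. Together with $h_t\le V_t$, these are the accuracy conditions of [1,2].

**Lemma 3.** At every iteration,
$$\pi_t\ge\tfrac\alpha2|z_{t+1}-z_t|^2\qquad\text{and}\qquad\Delta_t\ge\varphi(V_t).\tag{4}$$
A descent step has $\pi_t\ge2\Delta_t$, and a null step has $E_t>(1-\beta)\Delta_t$. Moreover,
$$\pi_t\ge\psi(\varphi(V_t)),\qquad\text{where }\ \psi(x)=\min\Big\{\frac{(1-\beta)x}2,\frac{\alpha(1-\beta)^2x^2}{32\rho^2B^2}\Big\}.\tag{5}$$
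In particular, $V_t$ decreases to zero.

*Proof.* At a descent step, $E_t\le D_t$. Using $F_{t+1}\ge\ell_t$ and (3),
$$\Delta_{t+1}\le F(z_t)-\min_y\{\ell_t(y)+\tfrac\alpha2|y-z_t|^2\}=E_t+\frac{|g_t|^2}{2\alpha}\le\tfrac32D_t.$$
Since $h_t-h_{t+1}\ge\beta D_t$, we get $\pi_t\ge\frac12D_t-\frac32D_t+3D_t=2D_t$. This is at least $2\Delta_t$. It is also at least $\Delta_{t+1}\ge\frac\alpha2|z_{t+1}-z_t|^2$.

At a null step, the failed test gives $E_t>(1-\beta)D_t\ge(1-\beta)\Delta_t$. Completing the square in $\ell_t+\frac\alpha2|\cdot-\omega_t|^2$ gives
$$\pi_t=\Delta_t-\Delta_{t+1}=(F_{t+1}-\ell_t)(z_{t+1})+\tfrac\alpha2|z_{t+1}-z_t|^2.$$
The function $F_{t+1}-\ell_t$ is nonnegative, is $2\rho B$-Lipschitz, and equals $E_t$ at $z_t$. If $|z_{t+1}-z_t|\le E_t/(4\rho B)$, the first term is at least $E_t/2$. Otherwise the second is at least $\alpha E_t^2/(32\rho^2B^2)$.

Thus both kinds of step satisfy the first inequality in (4) and $\pi_t\ge\psi(\Delta_t)$.

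It remains to show $\Delta_t\ge\varphi(V_t)$. This is clear if $\Delta_t\ge V_t/4$. Otherwise $h_t>\beta V_t/4$. Let $d=\operatorname{dist}(\omega_t,Y^\star)$, and test the proximal problem on the segment from $\omega_t$ to a nearest solution. By $F_t\le F$ and convexity,
$$\Delta_t\ge\max_{0\le s\le1}\{sh_t-\tfrac\alpha2s^2d^2\}\ge\tfrac12\min\{h_t,\ h_t^2/(\alpha d^2)\}.$$
Now use $d\le R$ in case (a), and $d^2\le h_t/\mu$ in case (b). ∎

The next fact is essentially Sturm's error bound [15]; see also [1,2]. We include a proof because our assumption on $\rho$ is weaker than in [1,2].

**Lemma 4.** SC implies (QG).

*Proof.* Let $y$ range over the compact sublevel set, and put $h=F(y)-F^\star$. By (1), $\nu:=\nu(M(y))=O(h)$. The matrix $G=M(y)+\nu I\succeq0$ satisfies
$$\langle\hat W,G\rangle=\ell(y)-F^\star+\nu\operatorname{tr}\hat W=O(h).$$
Since $|G\hat W|^2\le\|G\|\,\|\hat W\|\,\langle\hat W,G\rangle$, we get $|M(y)\hat W|=O(\sqrt h)$.

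The affine space $\mathcal L=\{x:M(x)\hat W=0\}$ contains $\hat y$. Hence it contains a point $y'$ with $|y-y'|=O(\sqrt h)$, and then $\nu':=\nu(M(y'))=O(\sqrt h)$.

By SC, $M(\hat y)\succeq cI$ on $\ker\hat W$ for some $c>0$. So $y''=(cy'+\nu'\hat y)/(c+\nu')\in\mathcal L$ is feasible. It is optimal because $\langle\hat W,M(y'')\rangle=0$. Finally, $|y-y''|=O(\sqrt h)$. ∎

## 4. Tracking a low eigenspace one vector at a time

Fix integers $k,j\ge1$ and $\delta>0$. Put
$$a=\delta/j,\qquad f(x)=\frac{x^2}{x+a}=x-a+\frac{a^2}{x+a}.$$
The function $f$ is convex on $[0,\infty)$. For $G\succeq0$, $\eta>0$, and a subspace $\mathcal U$ with orthonormal basis $U$, define
$$H=I+f(G)/\eta,\qquad \Psi_\eta(G,\mathcal U)=\log\det(U^\top HU)\ge0.$$

**Lemma 5 (exchange).** Let $G\succeq0$ with $\lambda_{k+1}(G)\ge\delta$, and let $v$ be a unit vector with $Gv=0$. Suppose $\dim\mathcal U=k$ and $u^\top Gu\ge\chi>0$ for all unit $u\in\mathcal U$. Then $\mathcal Q=\mathcal U+\mathbb Rv$ contains a $k$-dimensional subspace $\widetilde{\mathcal U}$ with
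$$\Psi_\eta(G,\widetilde{\mathcal U})\le\Psi_\eta(G,\mathcal U)-\log\frac{\chi}{2\eta}.$$

*Proof.* We have $s:=\operatorname{dist}(v,\mathcal U)>0$, so $\dim\mathcal Q=k+1$. Let $\theta$ be the largest Rayleigh quotient of $G$ on $\mathcal Q$. By Courant–Fischer, $\theta\ge\delta\ge a$.

Choose a unit $u\in\mathcal U$ making the smallest angle with $v$. Then $w=u-\langle u,v\rangle v\in\mathcal Q$ has norm $s$. Since $Gv=0$,
$$\chi\le u^\top Gu=w^\top Gw\le\theta s^2.$$

The Euclidean Gram determinant of the basis $(U,v)$ is $s^2$. Its Gram determinant in the $H$-inner product is at most $\det(U^\top HU)\cdot v^\top Hv$, and $v^\top Hv=1$. Therefore
$$\Psi_\eta(G,\mathcal Q)\le\Psi_\eta(G,\mathcal U)-\log s^2.$$

Apply Jensen's inequality at a unit vector attaining $\theta$. It shows that the compression of $H$ to $\mathcal Q$ has largest eigenvalue at least $f(\theta)/\eta\ge\theta/(2\eta)$. Let $\widetilde{\mathcal U}$ be spanned by the other $k$ eigenvectors of this compression. Then
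$$\Psi_\eta(G,\widetilde{\mathcal U})\le\Psi_\eta(G,\mathcal U)-\log\frac{\theta s^2}{2\eta},$$
and $\theta s^2\ge\chi$ finishes the proof. ∎

**Lemma 6 (perturbation).** Let $G,G'\succeq0$, $d=\|G-G'\|$, $0<\eta\le a$ and $\dim\mathcal U=k$. Then
$$\Psi_\eta(G',\mathcal U)\le\Psi_\eta(G,\mathcal U)+\frac{3kd}{\sqrt{a\eta}}.$$

*Proof.* We have $x^\top f(G)x=|(G+aI)^{-1/2}Gx|^2$. From $G+aI\preceq(1+d/a)(G'+aI)$ we get $(G'+aI)^{-1}\preceq(1+d/a)(G+aI)^{-1}$. Hence
$$|(G'+aI)^{-1/2}G'x|\le\sqrt{1+d/a}\;|(G+aI)^{-1/2}Gx|+\frac{d|x|}{\sqrt a}.$$
Put $H'=I+f(G')/\eta$. The triangle inequality in $\mathbb R^2$, together with $H\succeq I$ and $\eta\le a$, gives
$$\sqrt{x^\top H'x}\le\sqrt{1+d/a}\,\sqrt{x^\top Hx}+\frac{d|x|}{\sqrt{a\eta}}\le\Big(1+\frac{3d}{2\sqrt{a\eta}}\Big)\sqrt{x^\top Hx}.$$
Square, restrict to $\mathcal U$, take determinants, and use $\log(1+x)\le x$. ∎

**Lemma 7 (restart).** Let $G\succeq0$ with $\lambda_{k+1}(G)\ge\delta$, and let $k\le\dim\mathcal P\le k+j$. Let $\mathcal U$ be spanned by $k$ lowest Ritz vectors of $G$ in $\mathcal P$. Then every $k$-dimensional $\widetilde{\mathcal U}\subseteq\mathcal P$ satisfies
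$$\Psi_\eta(G,\mathcal U)\le\Psi_\eta(G,\widetilde{\mathcal U})+1.$$

*Proof.* Take an orthonormal Ritz basis $P$ whose first $k$ vectors span $\mathcal U$, with $P^\top GP=\Theta=\operatorname{diag}(\theta_1\le\theta_2\le\cdots)$. The standard inequality $P^\top(G+aI)^{-1}P\succeq(\Theta+aI)^{-1}$ and the bound $f(x)\le x$ give
$$I+f(\Theta)/\eta\preceq K:=P^\top HP\preceq I+\Theta/\eta.$$

Schur complements are monotone in the semidefinite order. Taking the Schur complement of the leading $k\times k$ block in the left inequality yields
$$\log\det K\ge\Psi_\eta(G,\mathcal U)+\sum_{i>k}\log(1+f(\theta_i)/\eta).$$

By interlacing, the product of the $k$ smallest eigenvalues of $K$ is at most $\exp\Psi_\eta(G,\widetilde{\mathcal U})$. The right inequality bounds the remaining eigenvalues, so
$$\log\det K\le\Psi_\eta(G,\widetilde{\mathcal U})+\sum_{i>k}\log(1+\theta_i/\eta).$$

For $i>k$ we have $\theta_i\ge\delta$, and hence
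$$\frac{\eta+\theta_i}{\eta+f(\theta_i)}\le\frac{\theta_i}{f(\theta_i)}=1+\frac a{\theta_i}\le1+\frac1j.$$
There are at most $j$ such indices, and $j\log(1+1/j)\le1$. ∎

**Proposition 8.** For $t_0\le t\le T$, let $G_t\succeq0$ satisfy $\lambda_{k+1}(G_t)\ge\delta$, and let $k\le\dim\mathcal P_t\le k+j$. Let $\mathcal U_t$ be spanned by $k$ lowest Ritz vectors of $G_t$ in $\mathcal P_t$, and suppose $\mathcal U_t\subseteq\mathcal P_{t+1}$ for $t<T$. Let $\delta/j\ge\eta_{t_0}\ge\dots\ge\eta_T>0$.

Call $t\in[t_0,T)$ *productive* if $\mathcal P_{t+1}$ contains a nonzero null vector of $G_t$, and $u^\top G_tu\ge41\eta_t$ for all unit $u\in\mathcal U_t$. If $N_0$ indices are not productive, then
$$T-t_0\le3N_0+\frac{9k^2j}{4\delta}\sum_{t=t_0}^{T-1}\frac{\|G_{t+1}-G_t\|^2}{\eta_t}+k\log\frac{\delta+\|G_{t_0}\|}{\eta_T}.$$

*Proof.* Put $\Psi_t=\Psi_{\eta_t}(G_t,\mathcal U_t)$ and $d_t=\|G_{t+1}-G_t\|$. We pass from $\Psi_t$ to $\Psi_{t+1}$ in four moves.

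1. If $t$ is productive, Lemma 5 replaces $\mathcal U_t$ by some $\widetilde{\mathcal U}\subseteq\mathcal P_{t+1}$ and lowers the potential by at least $\log20.5>3$. Otherwise take $\widetilde{\mathcal U}=\mathcal U_t$.
2. By Lemma 6, replacing $G_t$ by $G_{t+1}$ costs at most $3kd_t/\sqrt{a\eta_t}\le1+9k^2d_t^2/(4a\eta_t)$.
3. By Lemma 7, replacing $\widetilde{\mathcal U}$ by $\mathcal U_{t+1}$ costs at most $1$.
4. Replacing $\eta_t$ by $\eta_{t+1}$ costs at most $k\log(\eta_t/\eta_{t+1})$.

Therefore
$$\Psi_{t+1}\le\Psi_t-1+3\cdot\mathbf 1_{\{t\text{ not productive}\}}+\frac{9k^2d_t^2}{4a\eta_t}+k\log\frac{\eta_t}{\eta_{t+1}}.$$
Sum over $t$, and use $\Psi_T\ge0$ and $\Psi_{t_0}\le k\log((\delta+\|G_{t_0}\|)/\eta_{t_0})$. ∎

## 5. Proof of Theorem 1

By compactness of the sublevel sets, we can choose $v_0\in(0,\rho\delta/r_c]$ such that
$$F(\omega)\le F^\star+v_0\ \text{ and }\ \tfrac\alpha2|z-\omega|^2\le v_0\quad\Longrightarrow\quad\operatorname{dist}(z,Y^\star)\le\delta/B.$$
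Put $T_0=N(v_0)$. By (5), $T_0\le V_0/\psi(\varphi(v_0))$. Since $g_0=\nabla\ell_0$ and $\operatorname{tr}W_0\le\rho$, the identity in (3) bounds $V_0$ uniformly when $F(\omega_0)$ is bounded.

For $t\ge T_0$, Weyl's inequality gives
$$\lambda_{k+1}(M(z_t))\ge\delta,\qquad\|M(z_t)\|\le\Gamma+\delta.\tag{6}$$

Let $T=N(\varepsilon)-1$. We may assume $T>T_0$, since otherwise (2) is trivial. For $T_0\le t<T$ put $I_t=\int_{V_{t+1}}^{V_t}dv/\varphi(v)$. Then
$$I_t\ge\frac{\pi_t}{\varphi(V_t)},\qquad \sum_tI_t\le\mathcal I:=\int_\varepsilon^{v_0}\frac{dv}{\varphi(v)}.$$
A descent step has $I_t\ge2$ by Lemma 3. So there are at most $\mathcal I/2$ descent steps in this range.

### Case $r_p=k>r_c$

Apply Proposition 8 with $t_0=T_0$, $j=r_c$, and
$$G_t=M(z_t)+\nu(M(z_t))I,\qquad\eta_t=\frac{(1-\beta)\varphi(V_t)}{41\rho}.$$
Its hypotheses follow from (6), the tie rule, and $\varphi(V_t)\le v_0\le\rho\delta/r_c$.

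Every null step is productive. To see this, note that $E_t>0$ and $F_t\ge\ell$ force $\nu(M(z_t))>0$. So the lowest eigenvector added to $\mathcal P_{t+1}$ is a null vector of $G_t$. For a unit $u\in\mathcal P_t$ we have $\rho uu^\top\in\mathcal W_t$, and therefore
$$\rho\,u^\top G_tu\ge E_t>(1-\beta)\Delta_t\ge41\rho\,\eta_t.$$
Thus $N_0\le\mathcal I/2$.

By (4), $\|G_{t+1}-G_t\|^2\le4B^2|z_{t+1}-z_t|^2\le8B^2\pi_t/\alpha$. By (6), $\delta+\|G_{T_0}\|\le2\Gamma+3\delta\le4\Gamma$. Since $\frac94\cdot8\cdot41=738$, Proposition 8 gives
$$T-T_0\le\Big(\frac32+\frac{738\,k^2r_cL}{(1-\beta)\alpha}\Big)\mathcal I+k\log\frac{164\rho\Gamma}{(1-\beta)\varphi(\varepsilon)}.$$
This proves (2) in this case.

### Case $r_c=k$

We use a version of the eigenvalue approximation lemma of [2].

**Lemma 9.** Suppose $\lambda_{k+1}(A)\ge\delta$, and let the columns of $U$ be $k$ lowest orthonormal eigenvectors of $A$. If $d=\|A'-A\|$, then $\nu(A')\le\nu(U^\top A'U)+4d^2/\delta$.

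*Proof.* Put $\tau=\nu(U^\top A'U)$. Both $\nu(A')$ and $\tau$ are within $d$ of $\nu(A)$, which settles the case $d>\delta/2$. Otherwise, let $x$ be a unit vector and let $x_2$ be its component orthogonal to $\operatorname{range}U$. Then
$$x^\top A'x\ge-\tau-2d|x_2|+\tfrac\delta2|x_2|^2\ge-\tau-2d^2/\delta.\qquad∎$$

By Lemma 9, (4) and (6), a null step $t$ with $T_0<t<T$ satisfies
$$(1-\beta)\varphi(V_t)\le E_t\le4L|z_t-z_{t-1}|^2\le8L\pi_{t-1}/\alpha.$$
Both choices of $\varphi$ satisfy $\varphi(2v)\le4\varphi(v)$ and $\varphi(v)\le v/8$. If $V_{t-1}\le2V_t$, it follows that $I_{t-1}\ge(1-\beta)\alpha/(32L)$. Otherwise $\pi_{t-1}\ge V_{t-1}/2$, so $I_{t-1}\ge4$. Counting null and descent steps gives
$$T-T_0\le1+\Big(\frac34+\frac{32L}{(1-\beta)\alpha}\Big)\mathcal I,$$
which again proves (2).

### Conclusion

In case (a), $\mathcal I\le\frac8\beta\log(v_0/\varepsilon)+32\alpha R^2/(\beta^2\varepsilon)$. In case (b), $\mathcal I=\frac8\beta\max\{1,\alpha/\mu\}\log(v_0/\varepsilon)$. Together with Lemma 4, this proves Theorem 1. ∎

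For an individual run, only the nullity at its limit matters.

**Corollary 10.** For any $r_p,r_c$, the centers converge to some $y_\infty\in Y^\star$. If $k\ge\dim\ker M(y_\infty)$, the rates in Theorem 1 hold, with constants depending on the run. In particular, if $y_\infty$ is strictly complementary to a multiplier $\hat W$, then $k\ge\operatorname{rank}\hat W$ gives linear convergence.

*Proof.* Let $y\in Y^\star$. At a descent step, $\ell_t(y)\le F^\star$ gives
$$|z_t-y|^2\le|\omega_t-y|^2+\tfrac2\alpha(F^\star-F_t(z_t))\le|\omega_t-y|^2+\tfrac2\alpha D_t.$$
Since $2D_t\le\pi_t$ at such a step, $|\omega_t-y|^2+V_t/\alpha$ is nonincreasing. Every cluster point of $(\omega_t)$ lies in $Y^\star$, and taking $y$ to be one proves convergence.

By (3), $z_t\to y_\infty$ as well. So (6) eventually holds with $\delta=\frac12\lambda_{k+1}(M(y_\infty))$. The proof above applies with $v_0=\rho\delta/r_c$ and $T_0$ large enough. ∎

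## 6. Proof of Theorem 2

**The instance.** Minimize $\operatorname{tr}Y$ over positive semidefinite matrices of the form
$$X=\operatorname{diag}(Y,1,X'),\qquad Y\in\mathbb S^2,\quad X'\in\mathbb S^{\sigma-1},\quad\operatorname{tr}X'=1.$$
The solutions are the feasible points with $Y=0$. So $F^\star=0$ and the largest nullity is $\sigma$. The only multiplier is $\operatorname{diag}(I_2,0,0)$, and it is strictly complementary to any solution with $X'\succ0$. The primal is strictly feasible, and the identity is a feasible dual slack.

For $0\le\varepsilon\le1/(2\alpha)$, take
$$\omega_0=\operatorname{diag}(\varepsilon I_2,1,X_0'),$$
where $X_0'\succeq0$ has trace one and a kernel $J$ of dimension $k-1$. We regard $J$ as a subspace of $\mathbb R^n$. Then $F(\omega_0)=2\varepsilon$. Put
$$c=1-\alpha\varepsilon\in[\tfrac12,1],\qquad s=c/\alpha,\qquad q_0=\min\{1/10,\sqrt{\alpha(\rho-2)}\}.$$

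Suppose the center is $\omega_0$. Let $W\in\mathcal W_t$ be supported on the first three coordinates, with leading $2\times2$ block $W_{[2]}$. The saddle function at $W$ is minimized by
$$z=\operatorname{diag}(Y,1,X_0'),\qquad Y=(W_{[2]}-cI)/\alpha.$$
Hence $(z,W)$ is a saddle point provided that
$$\langle W,z\rangle=\langle\bar W_t,z\rangle=0,\qquad P_t^\top zP_t\succeq0.\tag{7}$$

We construct runs in which, as long as the center is $\omega_0$,
$$\nu(z_t)\ge s\,q_t^2,\qquad q_t^2\ge\frac1{q_0^{-2}+32t}.\tag{8}$$

**Case $r_p\ge1$.** We maintain $\bar W_t=e_2e_2^\top$ and $\mathcal P_t=\mathcal H(q_t,w_t)\oplus J$, where
$$\mathcal H(q,w)=\{(x_1,x_2,\sqrt s\,q(x_1+wx_2)):x\in\mathbb R^2\},\qquad 0<q\le q_0,\quad1\le|w|\le2.$$
Start from $(q_0,1)$. We describe one step and drop the index $t$.

By the intermediate value theorem, there is $\zeta\in(0,4q^2]$ with
$$\zeta=\frac{q^2w^2}{\tau+q^2w^2},\qquad\text{where }\tau=1-q^2(1-\zeta^2).$$
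Here we used that the denominator is at least $1$. Put
$$p=-\zeta/w,\qquad u=(1,p,\sqrt s\,q(1-\zeta))\in\mathcal H(q,w),\qquad W=c\big(\tau uu^\top+(1-\tau p^2)e_2e_2^\top\big).$$
Both coefficients are positive and $\operatorname{tr}W\le2+q^2/\alpha\le\rho$, so $W\in\mathcal W_t$. From $\tau\zeta=q^2w^2(1-\zeta)$ we get
$$Y=-sq^2(1-\zeta)\begin{pmatrix}1+\zeta&w\\w&0\end{pmatrix}.$$
On $\mathcal H(q,w)$, the quadratic form of $z$ equals
$$x^\top Yx+sq^2(x_1+wx_2)^2=sq^2(\zeta x_1+wx_2)^2.$$
It is nonnegative and vanishes exactly on $\mathbb Ru$. Also $Y_{22}=0$, and $z$ vanishes on $J$. Thus (7) holds.

The matrix $S_t$ has rank one. So the aggregate remains $e_2e_2^\top$, and the tie rule keeps $u$ and $r_p-1$ vectors of $J$.

The block $Y$ has one negative and one positive eigenvalue. Hence the $r_c$ lowest eigenvectors of $z$ are $r_c-1$ vectors of $J$ together with
$$v=(1,w/\lambda,0),\qquad\text{where }\lambda=\tfrac12\Big(1+\zeta+\sqrt{(1+\zeta)^2+4w^2}\Big).$$
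Since $\zeta\le0.04$ and $\lambda\ge1.6$, we have $\nu(z)=sq^2(1-\zeta)\lambda\ge sq^2$.

Because $k=\max\{r_p,r_c\}$, the next subspace is $\operatorname{span}(u,v)\oplus J$. Substitution shows that $\operatorname{span}(u,v)=\mathcal H(q',w')$, with
$$w'=-\frac\lambda w,\qquad q'=\frac{q(1-\zeta)}{1+\lambda\zeta/w^2}.$$
Here $|w'|=\xi+\sqrt{\xi^2+1}$ with $0<\xi=(1+\zeta)/(2|w|)\le0.52$. So $1\le|w'|\le2$ and $\lambda/w^2\le2$. Consequently
$$q\ge q'\ge q(1-3\zeta)\ge q(1-12q^2),\qquad (q')^{-2}\le q^{-2}+\frac{24}{1-24q^2}\le q^{-2}+32.$$
This proves (8).

**Case $r_p=0$.** With $\{i,i'\}=\{1,2\}$, we maintain $\mathcal P_t=\mathbb Re_i\oplus J$, and $\bar W_t$ proportional to
$$A=\tau e_ie_i^\top+e_{i'}e_{i'}^\top+sq^2e_3e_3^\top,\qquad0\le\tau\le1,\quad 0<q\le q_0.$$
Start from $\tau=1$ and $q=q_0$. Take
$$W=c\big((1-q^2)A+(1-(1-q^2)\tau)e_ie_i^\top\big).$$
Then $\operatorname{tr}W\le\rho$ and $Y=-sq^2e_{i'}e_{i'}^\top$. So (7) holds and $\nu(z)=sq^2$.

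Choose $e_{i'}$ and a basis of $J$ as the $k$ lowest eigenvectors. The next state has the same form, with $i$ and $i'$ exchanged and $(q')^2=q^2(1-q^2)$. This proves (8) again.

**Conclusion.** By (1) and (8),
$$F(z_t)\ge\frac{\rho-2}{2\alpha(q_0^{-2}+32t)}.$$
The step is null as long as the right side exceeds $F(\omega_0)=2\varepsilon$. This holds for $\Omega(1/\varepsilon)$ iterations, which proves (a).

For $\varepsilon=0$, every step is null, and the dual infeasibility satisfies $|g_t|=\alpha|z_t-\omega_0|\ge\alpha\nu(z_t)\ge q_t^2$. This proves (b). ∎

**A tie rule is needed.** Take the instance with $\sigma=2$ and the run above for $r_p=r_c=1$. For any $r_p\ge2$, append to $X$ a constant block $I_{r_p-1}$, and add its coordinates to $\mathcal P_0$. These coordinates are null vectors of every $S_t$. If ties are broken in their favor, the slow run is reproduced although $r_p\ge\sigma$.

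## 7. A consequence for Frank–Wolfe methods

Let $\Phi:\mathbb S^n\to\mathbb R$ be convex with $\Lambda$-Lipschitz gradient. Minimize it over $\{W\succeq0:\operatorname{tr}W=1\}$ as follows. Let $W_t$ minimize $\Phi$ over the trace-one matrices in $\mathcal W_t$, with $\rho=1$. Then apply step 3 and the tie rule with $r_p=k$ and $r_c=1$, using $\nabla\Phi(W_t)$ in place of $M(z_t)$.

**Corollary 11.** Suppose that $2\delta:=\lambda_{k+1}(\nabla\Phi(W^\star))-\lambda_1(\nabla\Phi(W^\star))>0$ at a minimizer $W^\star$. Then the method reaches objective error $\varepsilon\le1$ within
$$O(1)+\big(k+738k^2\Lambda/\delta\big)\log(1/\varepsilon)$$
iterations, where $O(1)$ does not depend on $\varepsilon$.

*Proof.* In this proof put $V_t=\Phi(W_t)-\Phi(W^\star)$ and $G_t=\nabla\Phi(W_t)-\lambda_1(\nabla\Phi(W_t))I$. Each step is at least as good as a Frank–Wolfe step with line search, so $V_t=O(\Lambda/t)$ [16].

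Smooth convex functions satisfy
$$\Phi(W)\ge\Phi(W')+\langle\nabla\Phi(W'),W-W'\rangle+\frac1{2\Lambda}|\nabla\Phi(W)-\nabla\Phi(W')|^2.$$
Taking $(W,W')=(W_t,W^\star)$ shows that $\nabla\Phi(W_t)\to\nabla\Phi(W^\star)$. So from some time $t_0$ on, $\lambda_{k+1}(G_t)\ge\delta$ and $V_t\le\delta$.

Now take $(W,W')=(W_t,W_{t+1})$. Since $W_t$ is feasible for the next subproblem, this gives $\|G_{t+1}-G_t\|^2\le8\Lambda(V_t-V_{t+1})$.

Optimality of $W_t$ and convexity give $u^\top G_tu\ge\langle G_t,W_t\rangle\ge V_t$ for all unit $u\in\mathcal P_t$. So with $\eta_t=V_t/41$ and $j=1$, every index is productive. Apply Proposition 8 up to the last $T$ with $V_T>\varepsilon$, and use $\sum_t(V_t-V_{t+1})/V_t\le\log(V_{t_0}/\varepsilon)$. ∎

Unlike [9,10], this needs no quadratic growth, strict complementarity or equal-rank assumption. In exchange, it needs a value of $k$ at which the eigenvalue gap is positive, and it solves a convex subproblem with a semidefinite block of order at most $k+1$ in each iteration.
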